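# Spin softening at fixed anisotropy: exact phase sequences and a devil's staircase beyond all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The X-Y chain with competing first- and second-neighbour interactions and $p$-fold anisotropy $D$ is studied near the multiphase point of its clock limit. Ground states are obtained rigorously at fixed large $D$, for all periods at once and without the harmonic approximation. For $p=6,7,8$ and $11$ the phase diagram is found in full; for $p=8$ it is a complete devil's staircase. For $p=9$ and $10$ we find the rule that selects the phases at every order in $1/D$, and show that it fails for periods of order $\sqrt D$. There, further phases enter at a sequence of explicit thresholds. Beyond the limit of these thresholds lies a complete devil's staircase that no order of the expansion detects.

---

Long-period magnetic structures, such as those of the rare earths, form when the pitch preferred by the exchange conflicts with the directions preferred by the crystal field [1]. For one-dimensional models with convex interactions there is a general theory. The ground states are ordered like rotations [2], and strong pinning produces a complete devil's staircase [3,4]. Shi and Xue recently proved completeness for twist maps whose minimisers are uniformly hyperbolic [5]. Some non-convex pair interactions have also been solved [6]. None of this covers a spin chain with competing exchange, whose couplings take both signs and whose domain walls interact through many-body forces.

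Seno and Yeomans [7,8] studied such a chain by an expansion in $1/D$, following numerical work for $p=6$ [9]. For each candidate phase they calculated the leading term of an energy difference in the harmonic approximation. In Ref. [7] this gave phase sequences for $p=6$ and $7$, and a first-order boundary for $p\ge11$. For $p=8$ and $10$ the leading terms vanished, and for $p=9$ no rule was found. Moreover, the expansion fixes the period before letting $D\to\infty$, so it does not determine the phase diagram at any given $D$.

Here both difficulties are removed by expressing the energy differences of the full model through an exact two-term recursion. We use the branching scheme of Fisher and Selke [10] and the reconnection energies of the theory of interacting walls [11,12]. Summing wall interactions with a transfer matrix is an idea of Fisher and Szpilka [11], who found that it revealed new phases in the ANNNI model. Individual sequences will be compared with the list in Ref. [7]. We have not been able to check the final list of Ref. [8], and any order-by-order sequence given there should be credited to it.

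In units of the first-neighbour exchange $J_1$ the Hamiltonian is

$$
{\cal H}=\sum_i\Big\{-\cos\phi_i+x\cos\psi_i+\frac{1-\cos p\theta_i}{\epsilon p^2}\Big\},\tag{1}
$$

where $\phi_i=\theta_{i+1}-\theta_i$, $\psi_i=\phi_{i-1}+\phi_i$, $x=J_2/J_1$ and $\epsilon=J_1/D$. A *ground state* is a translation-invariant probability distribution of the spins with least energy per spin. States related by a symmetry are identified. A phase is *stable* if it is the only ground state on an interval of $x$. Put $q=2\pi/p$, $c_m=\cos mq$ and $s_m=\sin mq$. We work in a small fixed neighbourhood of

$$
x_0=\frac{c_1-c_2}{2(c_2-c_3)}=\frac{\sin(3q/2)}{2\sin(5q/2)}.\tag{2}
$$

At $\epsilon=0$ we have $\phi_i=q\,\delta n_i$ with integer $\delta n_i$, and (1) is a sum of pair energies $e^0_x=-\frac12(\cos\phi_{i-1}+\cos\phi_i)+x\cos\psi_i$. For $\psi_i=\pm jq$ with $0\le j\le p/2$, the least pair energy is $x\cos jq-\kappa_j\cos(jq/2)$. Here $\kappa_j=1$ for even $j$ and $\kappa_j=\cos(q/2)$ for odd $j$. This is a parabola in $\cos(jq/2)$ with vertex at $\kappa_j/4x$. Hence $j=2$ and $j=3$, which tie at $x_0$, are the only minima provided that

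$$
\tfrac12(c_1+c_2)<\frac1{4x_0}<c_1.\tag{3}
$$

The right inequality always holds. The left one is equivalent to $c_3<0$.

We therefore take $6\le p\le11$, which is the whole range in which this multiphase point exists. For $p=12$ the pair $\delta n=(2,2)$ is also degenerate, and for $p\ge13$ it has lower energy. The minimising pairs are $(1,1)$, $(1,2)$, $(2,1)$ and their negatives. For $p=6$ there are also $(0,3)$ and $(3,0)$.

Write $\tau_i=\delta n_i-1$, and let $\Omega$ be the set of sequences of 0s and 1s with no two adjacent 1s. As in Ref. [7], a 1 is a *wall* and the spins between successive walls form a *band*. The symbol $\langle\ell_1\ell_2\ldots\rangle$ lists the band lengths in one period. The wall density $\rho$ runs from $0$ in $\langle\infty\rangle$ to $1/2$ in $\langle2\rangle$. For $p=6$ the state $\delta n=0303\ldots$ has exactly the energy of $\langle2\rangle$, since no spin is displaced in either, and we count it as $\langle2\rangle$.

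We first show that for small $\epsilon$ only $\Omega$ matters. In a ground state each spin minimises the energy with the others held fixed; otherwise re-optimising every third spin would lower it. The conditions on the first two derivatives then give $\theta_i=qn_i+u_i$ with $u_i=O(\epsilon)$.

The equilibrium equations read $u_i=p^{-1}\arcsin\{p\epsilon f_i(u)\}$, where $f_i(u)$ is the exchange torque. They define a contraction of range two with constant $O(\epsilon)$, so $u$ is determined by the $\delta n_i$, as in any anti-integrable limit [13]. Iterating the contraction gives the energy per site as

$$
e_x=e^0_x+\sum_{n\ge3}e_{x,n},\qquad |e_{x,n}|+|\partial_xe_{x,n}|=O(\epsilon2^{-n}),\tag{4}
$$

where $e_{x,n}$ depends on $n$ consecutive bonds. We translate each term so that its first bond is bond 0.

Suppose that an ergodic state has a density $d>0$ of non-minimising pairs, and cut the chain at these pairs. Reflect the segments of negative chirality and replace any segment $0303\ldots$ by $1212\ldots$. Then set $\delta n=1$ on the first bond of every segment. The result lies in $\Omega$, and the mean of $e^0_{x_0}$ has fallen by at least a constant times $d$. By (4) and symmetry, the rest of the energy has changed by $O(|x-x_0|+\epsilon)\,d$. Thus all ground states live on $\Omega$, where the mean of $e_x^0$ is $-2(c_2-c_3)(x-x_0)\rho$ plus a term independent of the state.

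To make the branching argument rigorous we use a standard device of ergodic optimisation [14]. Let $\sigma$ be the shift and $\bar e$ the ground-state energy. Let $U(\tau)$ be the infimum, over admissible finite prefixes to $\tau_0\tau_1\ldots$, of the sum of $e_x-\bar e$ over the sites of the prefix. Any prefix can be closed into a periodic sequence by adding a 0, so $U$ is bounded. By (4) it is continuous in $\tau$, uniformly in $x$. By construction

$$
G=e_x-\bar e+U-U\circ\sigma\ge0.\tag{5}
$$

For any continuous $U$ satisfying (5), the sequences on all of whose translates $G$ vanishes form a *zero set* $Z$. It contains the support of every ground state, and every invariant distribution on it is a ground state.

The candidate phases are generated by a tree of pairs of words $(\alpha,\beta)$, the standard pairs of Ref. [15]. The root is $(0,01)$, and the children of $(\alpha,\beta)$ are $(\alpha,\alpha\beta)$ and $(\beta\alpha,\beta)$. The phase of a node is the periodic repetition of $\gamma=\alpha\beta$, with period $N=N_\alpha+N_\beta$. The densities $\rho_\alpha<\rho_\beta$ are Farey neighbours, and each rational in $(0,1/2)$ occurs once as $\rho_\gamma$.

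Attach to the root the word $w=0$, and to the two children of a node the words $\alpha w$ and $\beta w$ respectively. Then $w$ has length $N-2$ and begins and ends with 0. Induction gives the following facts.

- $\alpha\beta=w01$ and $\beta\alpha=w10$.
- An infinite concatenation of $\alpha$s and $\beta$s begins with $w0$ if its first block is $\alpha$, and with $w1$ if it is $\beta$.
- If $w$ contains a wall, then $\alpha$ ends with $10$, and concatenations starting with $\alpha$ begin with $w01$.

Let $L_1,R_1$ denote admissible half-infinite sequences with a wall on the bond next to $w$, and $L_0,R_0$ sequences with none there. If $w$ contains a wall, we also require $L_0$ to end with $10$ and $R_0$ to begin with $01$. The junctions $\alpha\alpha$, $\beta\beta$, $\alpha\beta$, $\beta\alpha$ then give sequences $L_0wR_0$, $L_1wR_1$, $L_0wR_1$, $L_1wR_0$ respectively. The quantity that plays the part of $-\Delta E$ of Ref. [7] is

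$$
K=E(L_1wR_1)+E(L_0wR_0)-E(L_1wR_0)-E(L_0wR_1).\tag{6}
$$

Here $E$ is the sum of $e_x$ over all sites, and the four sums are combined site by site.

Call a node *split* if no zero set contains sequences of both the first two types in (6). Call it *closed* if no zero set contains both the last two. Replacing $e_x$ by $G$ does not change $K$. Hence **a node is split if $K>0$ for all choices of the half-sequences, and closed if $K<0$ for all choices.**

We also need an interpolation estimate. Let $\nu$ be an invariant distribution of density $\rho$ on concatenations of $\alpha$ and $\beta$. The two blocks have frequencies $\omega_\alpha=N_\beta(\rho_\beta-\rho)$ and $\omega_\beta=N_\alpha(\rho-\rho_\alpha)$.

Every block is followed by $w$. So a window of $n<N$ bonds that starts in a block reads the same as in the pure phase of that block. A longer window can differ only if it straddles a junction of unlike blocks, and these have frequency at most $2\min(\omega_\alpha,\omega_\beta)$. For $\Phi=e_x$ or $\partial_xe_x$, (4) therefore gives

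$$
\langle\Phi\rangle_\nu=\omega_\alpha N_\alpha\langle\Phi\rangle_\alpha+\omega_\beta N_\beta\langle\Phi\rangle_\beta+\min(\omega_\alpha,\omega_\beta)\,O(\epsilon N2^{-N}).\tag{7}
$$

Plot $\langle\Phi\rangle$ against $\rho$. By (7), the chords from $\alpha$ to $\nu$ and from $\nu$ to $\beta$ have slopes within $\eta_N=O(\epsilon N^22^{-N})$ of that of the chord from $\alpha$ to $\beta$. Summing $\eta_N$ down the tree shows that all these chords, at all nodes, have slopes

$$
-2(c_2-c_3)(x-x_0)+O(\epsilon)\ \text{ for }e_x,\qquad -2(c_2-c_3)+O(\epsilon)\ \text{ for }\partial_xe_x.\tag{8}
$$

Thus only $\langle\infty\rangle$ and $\langle2\rangle$ occur outside an interval $x=x_0+O(\epsilon)$. We restrict $x$ to this interval from now on, and "split" and "closed" refer to all $x$ in it. The ground-state densities at a given $x$ form a closed interval that depends upper semicontinuously on $x$. Hence every density in $[0,1/2]$ is attained, possibly by a mixture.

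Suppose that all ground states at some $x$ are concatenations of the words of a split node. Then either $\alpha\alpha$ or $\beta\beta$ is absent from all of them, so they are all concatenations of the words of one child. Call a node *reached* if all its ancestors are split. At such a node, if one ground state has $\rho_\alpha<\rho<\rho_\beta$, then all are concatenations of $\alpha$ and $\beta$. Three consequences follow.

**(A)** *At a reached closed node, $\alpha$ and $\beta$ meet at a first-order boundary.* An invariant distribution containing the junction $\alpha\beta$ also contains $\beta\alpha$. So only mixtures of the two pure phases are possible, and by (8) these occur at a single $x$.

**(B)** *The phase $\gamma$ of a reached split node is stable, and such phases occur in order of density.* A ground state of density $\rho_\gamma$ lies at an end of a child, and so equals $\gamma$. Any other ground state $\nu$ is joined to $\gamma$ by a monotone chain of the chords in (8). Thus $(\langle e_x\rangle_\nu-\langle e_x\rangle_\gamma)/(\rho_\nu-\rho_\gamma)$ strictly decreases with $x$. This gives the ordering. It also shows that $\gamma$ is a ground state on a closed interval, and the only one in its interior.

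Suppose that this interval is a single point $x_*$, and first that $\gamma$ is the only ground state there. Ground states just below $x_*$ then contain $\alpha\alpha$, and those just above contain $\beta\beta$. Take limits of these sequences and of the functions $U$. This gives zero sets at $x_*$, with $Z^-$ containing some $L_0wR_0$ and $Z^+$ containing some $L_1wR_1$.

By uniqueness of the ground state, a sequence in $Z^-$ passes arbitrarily close to a chosen translate of $\gamma$ in both directions. Between such passages the sums of $G^+$ and $G^-$ differ by a boundary term that tends to zero. Hence $Z^-\subset Z^+$, which is impossible at a split node.

If there is a second ground state at $x_*$, say of lower density, it puts an $L_0wR_0$ in every zero set. No ground state at $x_*$ then has density above $\rho_\gamma$. So $Z^+$ can be constructed as before, with the same contradiction.

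**(C)** *If a reached node and all its descendants are split, $\rho(x)$ is a complete devil's staircase between $\rho_\alpha$ and $\rho_\beta$.* By (B) every rational density has a step. At an irrational density, (7) fixes all word frequencies, so the ground state is unique; it is the Sturmian state. Hence $\rho(x)$ is continuous and non-decreasing.

If a ground state lies strictly inside the density range of a node, its two chords have slopes $\le0$ and $\ge0$. The chord of the node then has slope at most $\eta_N$ in modulus. By (8), this confines $x$ to an interval of length $O(\eta_N)$. At most $N$ nodes have period $N$, and $\sum_NN\eta_N^{\,s}<\infty$ for every $s>0$. The values of $x$ with irrational $\rho$ therefore form a set of Hausdorff dimension zero.

It remains to find the sign of $K$. At $u=0$ the torques are

$$
f_i=B(\tau_i-\tau_{i-1})+A(\tau_{i+1}-\tau_{i-2}),\qquad A=x(s_2-s_3),\quad C=s_2-s_1,\quad B=A+C.\tag{9}
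$$

The constant $A$ is positive for $p\le9$, zero for $p=10$ and negative for $p=11$. Also $B>0$, and $C>0$ except that $C=0$ for $p=6$. We have $u_i=\epsilon f_i+O(\epsilon^2)$, and the relaxation energy is

$$
\sum_i\Big\{-\frac\epsilon2f_i^2+\frac{\epsilon^2}2\big[\cos\phi_i\,(f_{i+1}-f_i)^2-x\cos\psi_i\,(f_{i+1}-f_{i-1})^2\big]+O(\epsilon^3)\Big\}.\tag{10}
$$

Here the angles take their clock values, and the remainder is localised as in (4).

Place $w$ on bonds $1,\ldots,N-2$. No term of (1) involves both half-sequences. As functions of $u$, the four Hamiltonians in (6) are therefore the corners of the family ${\cal H}_{00}+\lambda\Delta_L+\mu\Delta_R$ with $0\le\lambda,\mu\le1$. The term $\Delta_L$ involves only sites $\le2$, and $\Delta_R$ only sites $\ge N-2$.

The contraction argument applies to the whole family. Differentiating the equilibrium energy with respect to $\lambda$ and $\mu$ gives

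$$
K=\int_0^1\!\!\int_0^1\ell'\cdot M^{-1}\ell\;d\lambda\,d\mu,\qquad \ell=\nabla\Delta_L,\quad \ell'=-\nabla\Delta_R,\tag{11}
$$

where $M$ is the Hessian at equilibrium. One may work with $u=0$ outside a long finite interval and then pass to the limit, since influences decay exponentially and all bounds below are uniform.

By (9), $(\ell_1,\ell_2)=(B_L,A)+O(\epsilon)$ and $(\ell'_{N-2},\ell'_{N-1})=(A,B_R)+O(\epsilon)$. Here $B_L=C$ if $L_0$ ends with $10$ and $B_L=B$ otherwise, and likewise for $B_R$. In particular $B_L=B_R=C$ whenever $w$ contains a wall.

Factorise $M=(1-T)\Gamma(1-T)^{\rm T}$, with $\Gamma$ diagonal and $T$ strictly lower triangular. Then $\Gamma_i=\epsilon^{-1}+O(1)$, and $T=O(\epsilon)$ has two non-zero diagonals. Inside $w$,

$$
T_{i+1,i-1}=-\frac{x\cos\psi_i}{\Gamma_{i-1}}\equiv\epsilon b_i,\qquad
T_{i+1,i}=\frac{\cos\phi_i-x\cos\psi_i\,T_{i,i-1}}{\Gamma_i}\equiv\epsilon a_i.\tag{12}
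$$

Put $z=(1-T)^{-1}\ell$ and $z'=(1-T)^{-1}\ell'$. The integrand in (11) is $\sum_{j\ge N-2}z_j'z_j/\Gamma_j$. For $j\ge N$, $z_j$ is a combination of $z_{N-2}$ and $z_{N-1}$ with coefficients $O(\epsilon)$ that decay geometrically in $j$. Hence

$$
\begin{gathered}
K=\epsilon\iint(\hat Az_{N-2}+\hat Bz_{N-1})\,d\lambda\,d\mu,\qquad \hat A=A+O(\epsilon),\quad\hat B=B_R+O(\epsilon),\\
z_1=B_L+O(\epsilon),\quad z_2=A+O(\epsilon),\qquad z_{i+1}=\epsilon(a_iz_i+b_iz_{i-1})\quad(2\le i\le N-2),\\
a_i=c_{1+\tau_i}+O(\epsilon),\qquad b_i=-xc_{2+\tau_{i-1}+\tau_i}+O(\epsilon).
\end{gathered}\tag{13}
$$

This representation is exact. All anharmonic effects are contained in the errors of the coefficients, and **the bounds on these errors do not depend on $w$**.

For a fixed word and $Ac_2\ne0$, the leading terms of (13) are

$$
K\simeq\begin{cases}\epsilon^{N/2-1}A^2\,b_3b_5\cdots b_{N-3},&N\text{ even},\\[1mm]
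\epsilon^{(N-1)/2}A\,b_3b_5\cdots b_{N-2}\Big\{B_L+B_R-\dfrac A{xc_2}(d_2+d_4+\cdots+d_{N-3})\Big\},&N\text{ odd}.\end{cases}\tag{14}
$$

The term $d_i$ comes from taking one first-neighbour step, across bond $i$. It equals $c_1$ if $\tau_i=0$ and $c_2^2/c_3$ if $\tau_i=1$. We apply (14), the counterpart of the formulae of Ref. [7], to finitely many words only. The nodes fall into six groups.

*(i) The root.* Here $K=\epsilon A(B_L+B_R)+O(\epsilon^2)$. The root is thus split for $p=7,8,9$ and closed for $p=11$.

For the other two values put ${\cal N}_d=\sum\tau_i\tau_{i+d}$. For $p=10$, (10) is a multiple of ${\cal N}_0$ plus $\epsilon^2C^2(c_1{\cal N}_2-xc_2{\cal N}_3)$, up to the remainder. So $K\ge\epsilon^2C^2c_1+O(\epsilon^3)$, and the root is split.

For $p=6$, $K$ is positive at first order unless $L_0wR_0$ displays a band of length exactly 4. With ${\cal N}'=\sum\tau_i(\tau_{i+2}+\tau_{i+3})\tau_{i+5}$, (10) becomes

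$$
\epsilon A^2(-2{\cal N}_0+2{\cal N}_2+{\cal N}_3)+\tfrac12\epsilon^2A^2(9{\cal N}_0-12{\cal N}_2-6{\cal N}_3+3{\cal N}_4+{\cal N}_5+{\cal N}').\tag{15}
$$

In the remaining case this gives $K=\frac12\epsilon^2A^2(3+j_2+2j_3-2j')+O(\epsilon^3)$. Here $j_2$ and $j_3$ count the 2- and 3-bands adjacent to the 2-band displayed by $L_1wR_1$, and $j'$ counts the 2-bands adjacent to the 4-band. Thus $K>0$ unless $j'=2$, $j_3=0$ and $j_2\le1$.

If a zero set contained both types, any of its sequences with a 2-band would therefore consist of the band groups $24$ and $224$. So would some ground state. Compare this state with the mixture of $\langle2\rangle$ and $\langle3\rangle$ of equal density. By (15) they agree to first order, and the mixture is lower by $\frac32\epsilon^2A^2+O(\epsilon^3)$ per group. This is a contradiction, so the root is split.

*(ii) $p=6$ and $7$.* For $w=0(10)^n$, (14) has the sign of $2Cx|c_3|-nA|c_2|$. For $p=6$ this is negative at $n=1$, so the node $\langle23\rangle$ is closed. For $p=7$ it equals $0.2169-0.0751n$. So $\langle23\rangle$ and $\langle223\rangle$ are split, and $\langle2223\rangle$ is closed.

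We show that all other nodes below $\rho=1/3$ for $p=6$, and below $\rho=3/7$ for $p=7$, are split. Their words contain no 2-band for $p=6$, and at most two consecutive 2-bands for $p=7$. Every $b_i$ is positive. The ratios $\zeta_i=z_{i+1}/(\epsilon z_i)$ obey

$$
\zeta_i=a_i+\frac{b_i}{\epsilon\zeta_{i-1}}=a_i+\frac{b_i\zeta_{i-2}}{b_{i-1}+\epsilon a_{i-1}\zeta_{i-2}}.\tag{16}
$$

If $\tau_i=0$ and $\zeta_{i-1}>0$, then $\zeta_i\ge c_1+O(\epsilon)$. If $\tau_i=1$, then $a_{i-1}>0$ and the last expression increases with $\zeta_{i-2}>0$.

A wall with $\tau_{i-2}=0$ therefore has $\zeta_i\ge c_1c_3/c_2-|c_2|+O(\epsilon)$. This bound is $1/2$ for $p=6$ and $2.30$ for $p=7$. For $p=7$, each following 2-band lowers it by $|c_2|=0.22$, and this happens at most twice in succession. So the $\zeta_i$ stay above a positive constant once the induction has started.

There are three possible beginnings of $w$, the last two only for $p=7$.

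- For $00$, $\zeta_2=c_1+x|c_2|B_L/A+O(\epsilon)\ge c_1+O(\epsilon)$.
- For $0100$, $\zeta_2\simeq c_2+x|c_3|C/A=0.099$.
- For $01010010$, $\zeta_2\simeq0.099$, $\zeta_4\simeq-0.123$ and $\zeta_6\simeq0.593$, with $z_2,z_4,z_6>0$.

In each case the last ratio listed is positive and of order one. The next is therefore positive and of order $1/\epsilon$, whether or not its bond is a wall. In the last two cases the bond after that is not a wall. This starts the induction.

It follows that $z_{N-2},z_{N-1}>0$ and, by (16), that $z_{N-1}=O(z_{N-2})$. Since $A>0$ and $B_R\ge0$, (13) gives $K>0$.

*(iii) $p=8$.* Now $c_2=0$, and we need the displacements in (12). The following bounds on the torques hold at all four corners, and hence for all $\lambda,\mu$.

At a wall, (9) gives $f_i\ge C$ and $f_{i+1}\le-C$. So $\cos\phi_i=\sin(u_i-u_{i+1})>0$. The second term of $a_i$ is also positive, because $c_3<0<c_1$. Thus $a_i>0$.

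If $\tau_{i-1}+\tau_i=1$, then $b_i>0$. If $\tau_{i-1}=\tau_i=0$, then $f_{i+1}\ge0\ge f_{i-1}$ and $-\cos\psi_i=\sin(u_{i+1}-u_{i-1})$. In that case $b_i\ge-O(\epsilon^2)$.

We claim that all $z_i>0$, and that $z_{i+1}\ge\epsilon z_i/2$ whenever $\tau_i=0$. This holds at $i=1$. The only step with a possibly negative coefficient has $\tau_{i-1}=\tau_i=0$, and there $z_{i-1}\le2z_i/\epsilon$. Hence $z_{i+1}\ge\epsilon\{c_1-O(\epsilon)\}z_i$, and $c_1>1/2$ proves the claim. Every node is split.

*(iv) $p=9$ and $10$, with $\rho<1/3$.* For $p=9$, $A=2xc_2C$ and $c_1=0.766$. The factor $b_i$ is positive if it spans a wall and negative otherwise. Equation (14) gives:

| phase | $w$ | product of the $b_i$ | braces | node |
|---|---|---|---|---|
| $\langle4\rangle$ | 00 | $+$ | | split |
| $\langle5\rangle$ | 000 | $-$ | $\ge2C(1-c_1)$ | closed |
| $\langle34\rangle$ | 00100 | $-$ | $2C(1-2c_1)$ | split |
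| $\langle334\rangle$ | 00100100 | $-$ | | closed |
| $\langle344\rangle$ | 001000100 | $+$ | $2C(1-4c_1)$ | closed |

For $p=10$ and $w=00$, (13) gives $K=-\epsilon^2xc_2C^2+O(\epsilon^3)$. So $\langle4\rangle$ is closed.

*(v) $p=9$ and $10$, the phases $\langle2^r3\rangle$ with $r\ge1$.* Here $w=0(10)^r$, and all the $a_i$ and $b_i$ are positive. For $p=9$ this gives $K>0$ at once.

For $p=10$ we need $z_2$ and $\hat A$ to order $\epsilon$. Put $t=x_0|c_3|$, which for $p=10$ equals $x_0c_2=1/8$. Since $s_2=s_3$,

$$
\ell_2=x\{\sin(2q+u_2-u_0)-\sin(3q+u_2-u_0)\}=2t\epsilon(f_2-f_0)+O(\epsilon^2).
$$

We have $f_2\ge0$ and $f_0\le C$. To leading order, $|z_0|\le2C$ and $|T_{20}|\le\epsilon t$. Therefore

$$
z_2=\ell_2+T_{21}z_1+T_{20}z_0\ge\epsilon C(c_1-\tfrac12)+O(\epsilon^2)>0.
$$

The same estimate at the other end gives

$$
\hat A=\ell'_{N-2}+T_{N,N-2}\ell'_N+O(\epsilon^2)\ge-\tfrac12\epsilon C+O(\epsilon^2).
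$$

All the $z_i$ are positive, and $z_{N-1}\ge\epsilon\{c_1+O(\epsilon)\}z_{N-2}$. As $c_1>1/2$, we obtain $K>0$ for every $r$.

*(vi) $p=9$ and $10$, the remaining nodes.* Let $W=\rho/(1-2\rho)$, the number of walls per 3-band. *Gap $r$* is the range $r<W<r+1$, between $\langle2^{r-1}3\rangle$ and $\langle2^r3\rangle$. Its nodes form the Farey tree of the fractions $W$ in this range. A node whose $W$ has denominator $k$ has

$$
w=0(10)^{r_1}\,0(10)^{r_2}\cdots0(10)^{r_k},\qquad r_j\in\{r,r+1\}.
$$

At a bond $i$ without a wall, use the vector $V=(\sqrt{\epsilon c_1t/c_2}\,z_i,\;z_{i+1})$. Up to positive factors, appending $10$ or $0$ to the word multiplies $V$ by

$$
{\sf P}=\begin{pmatrix}1&h\\h&1\end{pmatrix}\quad\text{or}\quad{\sf S}=\begin{pmatrix}0&g\\-1/g&gh\end{pmatrix},\qquad h=\sqrt{\frac{\epsilon c_1c_2}{t}},\quad g=\frac{\sqrt{c_1|c_3|}}{c_2}>1.\tag{17}
$$

Each entry has relative error $O(h^2)$. The integrand of $K$ is a positive multiple of a matrix element of ${\sf P}^{r_k}{\sf S}\cdots{\sf S}{\sf P}^{r_1}$.

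For $p=9$, the initial vector is $(vh,1)$ and the final covector is $(1,vh)$, with the same relative errors. Here $v=g^2/2c_1$, and numerically $g^2=12.70$ and $2v=16.58$. For $p=10$ they are $(1,O(h))$ and $(O(h),1)$, and $g=(1+\sqrt5)/2$.

The natural variable is $y=rh$. For bounded $y$,

$$
{\sf P}^{r_j}={\sf H}(y)+O(h),\qquad{\sf H}(y)=\begin{pmatrix}\cosh y&\sinh y\\\sinh y&\cosh y\end{pmatrix}.
$$

For bounded $k$ the matrix element is therefore $F_k(y)+O(h)$. The Cayley–Hamilton theorem gives

$$
F_{k+1}=\Theta F_k-F_{k-1},\qquad\Theta=(g-g^{-1})\sinh y,\qquad F_1=\sinh y,\tag{18}
$$

with $F_0=-g$ for $p=9$ and $F_0=1/g$ for $p=10$. Define $y_\infty$ by $\Theta=2$. Put $k_0=3$ for $p=9$ and $k_0=1$ for $p=10$, and set $y_{k_0}=0$.

The functions $F_1,\ldots,F_{k_0}$ are positive for $y>0$. The ratio $F_{k_0}/F_{k_0-1}$ increases from zero. It equals $g\sinh y$ for $p=10$, and $\Theta-\sinh y/(g+\Theta\sinh y)$ for $p=9$. By induction, $F_{k+1}/F_k=\Theta-F_{k-1}/F_k$ increases from $-\infty$ on $y>y_k$, and has a single zero $y_{k+1}$ there. For $\Theta\ge2$ all these ratios exceed 1, so $y_k<y_\infty$.

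For $\Theta=2\cos\chi<2$, $F_j$ is a positive multiple of $\sin\{(j-1)\chi+\chi_0\}$, with $0<\chi<\pi/2$ and $0<\chi_0<\pi$. Hence $y_k\to y_\infty$. On $y_k<y<y_{k+1}$ we have

$$
(k-1)\chi+\chi_0<\pi<k\chi+\chi_0.
$$

So $F_j>0$ for $j\le k$, and $F_j<0$ for $k<j\le\max(k+1,2k-1)$. The latter range contains the denominators of all mediants of adjacent fractions of denominator at most $k$. Thus, for $y$ in a compact part of $(y_k,y_{k+1})$, the nodes of denominator at most $k$ are split and the next nodes are closed.

This conclusion for $k=k_0$ extends down to $r=1$. For $p=10$ this is because $F_2(0)=-1/g$. For $p=9$, $F_2(0)=g$ and $F_4(0)=-g$, but denominators 3 and 5 need the next order. Expanding the product for small $y$ gives, respectively,

$$
h\{g^2(r_2+1)-r_1-r_3-2v\}+O(y^2),\qquad-h\{g^2(r_2+r_4+2)-r_1-r_3-r_5-2v\}+O(y^2).
$$

Both expressions in braces exceed $4r$ for every $r\ge1$. So denominator 3 is split and denominator 5 is closed.

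Finally let $y\ge y_\infty+\delta$ with $\delta>0$ fixed, and with no bound on $r$ or $k$. Consider the cones

$$
{\cal C}_\pm=\{V\ne0:\ V_1\ge0,\ V_2\ge\pm V_1/g\}.
$$

The initial vector lies in ${\cal C}_-$, and ${\sf S}$ maps ${\cal C}_+$ into ${\cal C}_-$ up to an angle $O(h)$. The edges of ${\cal C}_-$ are $(0,1)$ and $(g,-1)$. The matrix ${\sf H}(y)$ maps both into the interior of ${\cal C}_+$ when $(g^2+1)\tanh y>2g$, which is precisely the condition $y>y_\infty$.

For small $h$, the first $\lfloor(y_\infty+\delta)/h\rfloor$ factors ${\sf P}$ of each run therefore bring $V$ into ${\cal C}_+$. Each further factor keeps it there, because it raises the boundary slope $1/g$ by $h(1-g^{-2})+O(h^2)$. The final covector is positive on ${\cal C}_+$. Every node in these gaps is split.

Combining these signs with (A)–(C) gives the ground states near $x_0$ for every sufficiently large $D$. They are listed in order of increasing $x$, and a colon denotes a first-order boundary.

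**$p=6$:** a complete devil's staircase from $\langle\infty\rangle$ to $\langle3\rangle$, followed by $\langle3\rangle:\langle2\rangle$.

**$p=7$:** a complete devil's staircase from $\langle\infty\rangle$ to $\langle223\rangle$, followed by $\langle223\rangle:\langle2\rangle$.

**$p=8$:** a complete devil's staircase from $\langle\infty\rangle$ to $\langle2\rangle$. Every rational density is stable, and there is no first-order boundary.

**$p=9$:** $\langle\infty\rangle:\langle4\rangle:\langle34\rangle:\langle3\rangle$, followed by all the phases $\langle2^r3\rangle$, with the gaps between them filled as described below.

**$p=10$:** $\langle\infty\rangle:\langle3\rangle$, followed by all the phases $\langle2^r3\rangle$, with the gaps filled as described below.

**$p=11$:** $\langle\infty\rangle:\langle2\rangle$.

For $p=9$ and $10$ the content of gap $r$ is governed by $y=rh$. Given $\delta>0$ and $k\ge k_0$, the following hold for all sufficiently large $D$.

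1. If $y\ge y_k+\delta$, every phase whose $W$ has denominator at most $k$ is stable. For $k=k_0$ this holds for all $r\ge1$.
2. If in addition $y\le y_{k+1}-\delta$, there are no other phases in the gap, and all its boundaries are first order.
3. The gaps with $y\ge y_\infty+\delta$ together form a complete devil's staircase that ends at $\langle2\rangle$.

The constants follow from (17) and (18):

| $p$ | $k_0$ | $h\sqrt{D/J_1}$ | first threshold | $y_\infty$ | staircase begins at |
|---|---|---|---|---|---|
| 9 | 3 | 0.778 | $y_4=0.312$ | 0.577 | $r\simeq0.741\sqrt{D/J_1}$ |
| 10 | 1 | $\sqrt2$ | $y_2=0.722$ | $\operatorname{arsinh}2$ | $r\simeq1.021\sqrt{D/J_1}$ |

The results for $p=6,7$ and $11$ prove the predictions of Ref. [7] at fixed $D$ and add the completeness of the staircases. Those for $p=8,9$ and $10$ treat the cases it left open.

Letting $D\to\infty$ at fixed $r$ gives the sequence seen at every order of the expansion. For $p=9$, each gap contains exactly the phases $W=r+\frac13$, $r+\frac12$ and $r+\frac23$; the resulting sequence includes every phase listed in Ref. [7]. For $p=10$ the gaps are empty, in agreement with the numerical work reported there.

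At large but finite $D$, however, neither sequence is the whole phase diagram. Both models have a complete staircase, and hence incommensurate ground states, next to $\langle2\rangle$. By the estimate in (C), this staircase occupies a range of $x$ that is exponentially small in $\sqrt D$. It is therefore invisible to every order in $1/D$.

Two matters remain open. We have not estimated how large $D$ must be. Also, for $p=9$ and $10$ there are $o(\sqrt D)$ gaps whose $y$ lies close to a threshold, and in these only statement 1 is proved. There $K$ may change sign with the surrounding sequence, and it would be interesting to know whether states outside the Farey tree can then appear. The criteria (A)–(C) rest only on (4), (8) and the signs of the reconnection energies, so they should also apply to other strongly pinned chains with non-convex interactions.

**References**

[1] J. Jensen and A. R. Mackintosh, *Rare Earth Magnetism* (Oxford University Press, 1991).

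[2] S. Aubry and P. Y. Le Daeron, Physica D **8**, 381 (1983).

[3] S. Aubry, J. Phys. C **16**, 2497 (1983).

[4] P. Bak and R. Bruinsma, Phys. Rev. Lett. **49**, 249 (1982).

[5] T. Shi and J. Xue, *On Aubry's completeness conjecture*, arXiv:2605.00305.

[6] J. Jędrzejewski and J. Miękisz, Europhys. Lett. **50**, 307 (2000).

[7] F. Seno and J. M. Yeomans, *Spin softening in models with competing interactions: a new high anisotropy expansion to all orders*, arXiv preprint (August 1994).

[8] F. Seno and J. M. Yeomans, *Modulated structures stabilised by spin softening: an expansion in inverse spin anisotropy*, arXiv:cond-mat/9506135.

[9] F. Seno, J. M. Yeomans, R. Harbord and D. Y. K. Ko, Phys. Rev. B **49**, 6412 (1994).

[10] M. E. Fisher and W. Selke, Phys. Rev. Lett. **44**, 1502 (1980).

[11] M. E. Fisher and A. M. Szpilka, Phys. Rev. B **36**, 644 (1987); **36**, 5343 (1987).

[12] K. E. Bassler, K. Sasaki and R. B. Griffiths, J. Stat. Phys. **62**, 45 (1991).

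[13] S. Aubry and G. Abramovici, Physica D **43**, 199 (1990).

[14] G. Contreras, A. O. Lopes and Ph. Thieullen, Ergod. Th. Dynam. Sys. **21**, 1379 (2001).

[15] M. Lothaire, *Algebraic Combinatorics on Words* (Cambridge University Press, 2002), Ch. 2.
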